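\documentclass[reqno,a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\title{Optimal Gaussian upper bounds for the heat kernel\\ on evolving manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\triangle}
\newcommand{\dl}{\partial_\lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\newtheoremstyle{break}{12pt}{12pt}{\itshape}{}{\bfseries}{}{\newline}%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ \normalfont{(#3)}}}
\theoremstyle{break}
\newtheorem{lemma}{Lemma}[section]
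\newtheorem{mainthm}[lemma]{Main Theorem}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal form of the Buzano--Yudowitz estimate for the kernel of a weighted heat operator along a compact Ricci flow. With $\tau=t-s$, their factor $e^{2\alpha^2\tau}$ is replaced by $(1+\alpha^2\tau)^{k}e^{\alpha^2\tau}$, where the best exponent is $k=n/2$ for time-dependent weights and $k=(n-1)/2$ for time-independent ones. In particular, Sikora's sharp Gaussian estimate extends to evolving metrics. We also bound the heat kernel by a space-time action without curvature assumptions, and obtain Bamler's pointwise estimate with the exact constant $4$. Finally, we show that Perelman's lower bound by the reduced distance has a converse in dimension three, while in dimensions $n\geq5$ there is no converse with constants controlled by lower bounds for entropy and scalar curvature.
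\end{abstract}

\section{Introduction and Main Results}

We study sharp upper bounds for the heat kernel of a time-dependent Riemannian metric. The model is the static case, where the answer is known. Let $H(x,t;y,s)$ be the heat kernel of a complete manifold $(M^n,g)$, and write
\[
\tau:=t-s
\]
throughout. By work of Davies \cite{D87} and Grigor'yan \cite{G97}, an on-diagonal bound $H\leq A\tau^{-n/2}$ forces Gaussian decay in $d=d(x,y)$. Davies--Pang \cite{DP89} obtained the Euclidean rate $e^{-d^2/4\tau}$ at the price of a factor $(1+d^2/\tau)^{n/2}$. Using the finite propagation speed of the wave equation, Sikora \cite{S96} improved this to
\begin{equation}\label{eq.sikora}
H(x,t;y,s)\leq \frac{C}{\tau^{n/2}}\Big(1+\frac{d^2}{\tau}\Big)^{\frac{n-1}{2}}e^{-\frac{d^2}{4\tau}}.
\end{equation}
Molchanov's asymptotics \cite{M75} at antipodal points of a sphere show that \eqref{eq.sikora} is optimal.

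From now on, $(M^n,g(t))$ is a solution of the Ricci flow $\partial_tg=-2\Rc$ on $[0,T)$, $T<\infty$, where $M$ is closed and connected and $n\geq2$, and $H$ is the fundamental solution of $\partial_t-\Lap_{g(t)}$. Gaussian bounds under various curvature assumptions can be found in \cite{CTY11,CZ11,Zhu16,BZ17}. Buzano and Yudowitz removed the curvature assumptions at the level of Davies' weighted operator. For $\alpha\in\RR$ and a smooth function $\psi$ on $M\times[s,t]$ with $\abs{\nabla\psi}_{g(\lambda)}\leq1$ for all $\lambda\in[s,t]$, let $K$ denote the fundamental solution of $\dl-L$, where $L=e^{-\alpha\psi}\Lap_{g(\lambda)}e^{\alpha\psi}$.

\begin{thm}[Buzano--Yudowitz \cite{BY20}]\label{thm.by}
For $n\geq3$ there is $C=C(n,T,g(0))$ such that $K(x,t;y,s)\leq C\tau^{-n/2}e^{2\alpha^2\tau}$.
\end{thm}

When the distortion of distances is controlled, this gives Gaussian bounds with the constant $8$ in place of $4$. A different estimate was found shortly afterwards by Bamler. Fix $\kappa\geq0$ with $R\geq-\kappa$ at time $0$, and hence at all times. The pointed Nash entropy is
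\[
\cN_s(x,t):=-\int_M H(x,t;\cdot,s)\log H(x,t;\cdot,s)\,dV_{g(s)}-\tfrac n2\log(4\pi\tau)-\tfrac n2,
\]
and $(z,s)$ is an \emph{$H_n$-centre} of $(x,t)$ if $\int_M d^2_{g(s)}(z,\cdot)H(x,t;\cdot,s)\,dV_{g(s)}\leq H_n\tau$, where $H_n=\frac{(n-1)\pi^2}{2}+4$.

\begin{thm}[Bamler \cite{B20}]\label{thm.bamler}
If $(z,s)$ is an $H_n$-centre of $(x,t)$ and $\eps>0$, then
\[
H(x,t;y,s)\leq C(n,\kappa\tau,\eps)\,\frac{e^{-\cN_s(x,t)}}{\tau^{n/2}}\exp\Big(-\frac{d^2_{g(s)}(z,y)}{(8+\eps)\tau}\Big).
\]
\end{thm}

The constant $8+\eps$ has been lowered to $4+\eps$ by Li--Wang \cite{LW24} for shrinkers and by Fang--Li \cite{FL25} for closed flows. Koirala \cite{K26} recently obtained the exact constant $4$ in an integrated version of this estimate. Integrated bounds for general non-autonomous operators appear in \cite{LSZ26}.

Our first aim is to find the best possible version of Theorem \ref{thm.by}. Let $\mu$ be Perelman's functional \cite{P02} and put $\nu:=\inf_{0<\sigma\leq2T}\mu(g(0),\sigma)>-\infty$. We write $C_n,c_n$ for positive constants depending only on $n$.

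\begin{mainthm}[Optimal bounds for the kernel of a weighted heat operator]\label{thm.main}
Let $C=C_ne^{2\kappa T-\nu}$, let $x,y\in M$ and $0\leq s<t<T$, and let $\alpha,\psi,K$ be as above.
\begin{itemize}
\item[i)] We always have
\begin{equation}\label{eq.main1}
K(x,t;y,s)\leq\frac{C}{\tau^{n/2}}\,(1+\alpha^2\tau)^{\frac n2}\,e^{\alpha^2\tau}.
\end{equation}
\item[ii)] If $\psi$ does not depend on time, then
\begin{equation}\label{eq.main2}
K(x,t;y,s)\leq\frac{C}{\tau^{n/2}}\,(1+\alpha^2\tau)^{\frac{n-1}2}\,e^{\alpha^2\tau}.
\end{equation}
\item[iii)] Both bounds are optimal in every dimension. On a fixed flat torus in case i), and on a fixed shrinking round sphere in case ii), there are admissible data with $\alpha^2\tau\to\infty$ for which the reverse inequality holds with $c_n$ in place of $C$.
\end{itemize}
\end{mainthm}

Part i) is the analogue of the Davies--Pang bound and is the easier inequality. It is optimal because weights may oscillate in time. Part ii) requires a substitute for the wave equation, since the operators $\Lap_{g(t)}$ have no common functional calculus. Its proof gives the following version of \eqref{eq.sikora}.

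\begin{cor}[Sharp Gaussian upper bounds along the Ricci flow]\label{cor.main}
With $C=C_ne^{2\kappa T-\nu}$, the estimate
\begin{equation}\label{eq.gauss}
H(x,t;y,s)\leq\frac{C}{\tau^{n/2}}\Big(1+\frac{D^2}{\tau}\Big)^{\frac{n-1}2}e^{-\frac{D^2}{4\tau}}
\end{equation}
holds in each of the following cases, where $\lambda$ ranges over $[s,t]$.
\begin{itemize}
\item[i)] $D=d_{g(t)}(x,y)/\Theta$, if $d_{g(t)}(y,\cdot)$ is $\Theta$-Lipschitz with respect to every $g(\lambda)$.
\item[ii)] $D=(d_{g(t)}(x,y)-4\eta\tau)_+$, if $\eta\geq0$ and the upper derivative of $\lambda\mapsto d_{g(\lambda)}(z,y)$ is at most $4\eta$ whenever $d_{g(\lambda)}(z,y)\leq d_{g(\lambda)}(x,y)$.
\end{itemize}
In particular, if $\Rc\geq0$, then \eqref{eq.gauss} holds with $D=d_{g(t)}(x,y)$.
\end{cor}

These are the two situations of \cite[Corollary 1.4]{BY20}, where the exponents are $-d^2/8\Theta^2\tau$ and $-d^2/8\tau+\eta d$. Near a singularity, $\Theta$ and $\eta$ need not be controlled. The next estimate involves neither of them. For $\delta_1,\delta_2\in(0,\tau]$, set
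\begin{equation}\label{eq.theta}
\theta_1(\lambda):=\min\Big\{1,\sqrt{\tfrac{\lambda-s}{\delta_1}}\Big\},\qquad
\theta_2(\lambda):=\min\Big\{1,\sqrt{\tfrac{t-\lambda}{\delta_2}}\Big\}.
\end{equation}
Infima over $\gamma$ are always taken over piecewise smooth curves with $\gamma(s)=y$ and $\gamma(t)=x$, and norms at time $\lambda$ refer to $g(\lambda)$.

\begin{thm}[Upper bound by a space-time action]\label{thm.action}
Let $A:=(4\pi)^{-n/2}e^{\kappa T-\nu}$. For all $\delta_1,\delta_2\in(0,\tau]$,
\begin{equation}\label{eq.action}
H(x,t;y,s)\leq\frac{e^nA}{(\delta_1\delta_2)^{n/4}}\exp\Big(-\inf_\gamma\int_s^t\big(\tfrac14\theta_1\theta_2\abs{\dot\gamma}^2+\tfrac12\theta_2R\big)\,d\lambda\Big).
\end{equation}
\end{thm}

Neither of the coefficients $\frac14$ and $\frac12$ can be increased, see Subsection \ref{subsec.sphere}. The same method removes the $\eps$ from the refinements of Theorem \ref{thm.bamler}.

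\begin{thm}[Bamler's estimate with the exact Gaussian constant]\label{thm.centre}
If $(z,s)$ is an $H_n$-centre of $(x,t)$ and $d=d_{g(s)}(z,y)$, then, with $C=C(n,\kappa\tau)$,
\[
H(x,t;y,s)\leq C\,\frac{e^{-\cN_s(x,t)}}{\tau^{n/2}}\exp\Big(-\frac{d^2}{4\tau}+\frac{Cd}{\sqrt\tau}\Big).
\]
\end{thm}

The linear term is needed even on flat tori, because $z$ is only determined up to a distance of order $\sqrt\tau$.

Theorem \ref{thm.action} should be compared with Perelman's lower bound \cite[Corollary 9.5]{P02},
\begin{equation}\label{eq.perelman}
H(x,t;y,s)\geq\frac{e^{-\ell}}{(4\pi\tau)^{n/2}},\qquad
\ell=\ell_{x,t}(y,s):=\frac1{2\sqrt\tau}\inf_\gamma\int_s^t\sqrt{t-\lambda}\,\big(\abs{\dot\gamma}^2+R\big)\,d\lambda.
\end{equation}
The lack of a corresponding upper bound was pointed out by Zhang \cite{Z08}. Two-sided Gaussian bounds are known when the scalar curvature is bounded \cite{BZ17}. For $\delta_2=\tau$, the action in \eqref{eq.action} differs from $\ell$ only by the factor $\theta_1/2$ in the kinetic term. It is therefore natural to ask whether $H\leq C\tau^{-n/2}e^{-c\ell}$ holds in general.

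\begin{thm}[Converse of Perelman's inequality]\label{thm.ell}
\begin{itemize}
\item[i)] If $n=3$, there are $C,c>0$ depending only on $g(0)$ and $T$ such that
\[
H(x,t;y,s)\leq C\tau^{-3/2}e^{-c\,\ell_{x,t}(y,s)}\qquad\text{for all }x,y\in M,\ 0\leq s<t<T.
\]
\item[ii)] If $n\geq5$, there are closed Ricci flows $(M_j^n,g_j(t))$ on $[0,1)$ with $R\geq-1$ and $\nu\geq-C_n$, points $x_j,y_j\in M_j$ and times $t_j\to1$ such that
\[
H_j(x_j,t_j;y_j,0)\geq c_n\qquad\text{and}\qquad\ell_{x_j,t_j}(y_j,0)\to\infty.
\]
\end{itemize}
\end{thm}

By part ii), the weight $\theta_1$ in \eqref{eq.action} cannot be replaced by a positive constant. We do not settle the case $n=4$, nor whether part i) holds for $n\geq5$ if the constants may depend on the full initial metric.

Several of our estimates do not use the Ricci flow equation. Consider a flow $\partial_tg=-2\Sc$, where $\Sc$ is a symmetric two-tensor with trace $S$. Following \cite{M10}, define for vector fields $X$
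\[
\mathcal D(\Sc,X):=\partial_tS-\Lap S-2\abs{\Sc}^2+4\dv\Sc(X)-2\nabla S\cdot X+2(\Rc-\Sc)(X,X).
\]

\begin{thm}[Sharp bounds for general evolving metrics]\label{thm.general}
Let $\partial_tg=-2\Sc$ be any smooth family of metrics on a closed manifold, $t\in[0,T)$, with $S\geq-\kappa$ and $H(x,t;y,s)\leq A\tau^{-n/2}$ for all $x,y$ and $s<t$. Then Theorem \ref{thm.main} i), ii), Corollary \ref{cor.main} and \eqref{eq.action} hold with $\Sc,S$ in place of $\Rc,R$ and with $C=C_nAe^{\kappa T}$. Both assumptions are satisfied if $\mathcal D(\Sc,X)\geq0$ for all $X$.
\end{thm}

Section \ref{sec.bounds} contains the upper bounds. We use the entropy identities of Schr\"odinger bridges (see \cite{L14} for the static theory) and the forward--backward martingale decomposition of Lyons--Zheng \cite{LZ88}, which Takeda \cite{T89} used to prove integrated estimates for symmetric diffusions. Optimality is shown in Section \ref{sec.opt}, Theorem \ref{thm.ell} in Section \ref{sec.ell}, and Theorem \ref{thm.general} in Section \ref{sec.other}.

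\section{Sharp Gaussian bounds along the Ricci flow}\label{sec.bounds}

We first derive two identities for the product of a forward and a backward solution, and turn them into an action estimate. In Subsection \ref{subsec.half} this estimate is used on two short intervals at the ends of $[s,t]$, and a martingale argument on the remaining interval gains half a power.

\subsection{Entropy Identities along a Bridge}

Put $Y:=\alpha\nabla\psi$ and $L^*:=e^{\alpha\psi}\Lap e^{-\alpha\psi}$. Let $u,v>0$ be smooth solutions of
\[
\dl u=Lu,\qquad-\dl v=L^*v-Rv
\]
on $M\times[s,t]$ with $\int_Mu\,dV_{g(s)}=1$ and $\int_Mv\,dV_{g(t)}=1$. Since $\dl dV=-R\,dV$, the number $Z:=\int_Muv\,dV_{g(\lambda)}$ is independent of $\lambda$. Define
\[
\rho:=\frac{uv}Z,\qquad p:=\nabla\log u+Y,\qquad q:=\nabla\log v-Y,\qquad w:=q-p,
\]
and write $\av\chi=\av\chi_\lambda:=\int_M\chi\rho\,dV_{g(\lambda)}$. Then $\nabla\log\rho=p+q$ and
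\begin{equation}\label{eq.logs}
\dl\log u=\dv p+\abs p^2,\qquad\dl\log v=-\dv q-\abs q^2+R.
\end{equation}
Adding these equations gives the continuity equation
\begin{equation}\label{eq.cont}
\dl(\rho\,dV)=-\dv(\rho w)\,dV.
\end{equation}
As $\av{\dv X}=-\av{X\cdot(p+q)}$ for every vector field $X$, every smooth function $\chi$ satisfies
\begin{equation}\label{eq.chi}
\tfrac d{d\lambda}\av\chi=\av{(\dl-\Lap)\chi-2p\cdot\nabla\chi}=\av{(\dl+\Lap)\chi+2q\cdot\nabla\chi}.
\end{equation}
Inserting \eqref{eq.logs}, we obtain
\begin{equation}\label{eq.ent}
\tfrac d{d\lambda}\av{\log u}=-\av{\abs p^2+Y\cdot w},\qquad
\tfrac d{d\lambda}\av{\log v}=\av{\abs q^2+R+Y\cdot w}.
\end{equation}
By the normalisation, $\av{Z/u}_t=\av{Z/v}_s=1$. Jensen's inequality and \eqref{eq.ent} therefore yield
\begin{equation}\label{eq.lower}
\av{\log u}_\lambda\geq\log Z+\int_\lambda^t\av{\abs p^2+Y\cdot w},\qquad
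\av{\log v}_\lambda\geq\log Z+\int_s^\lambda\av{\abs q^2+R+Y\cdot w}.
\end{equation}
If $u(s)$ and $v(t)$ tend to the Dirac measures at $y$ and $x$, then $Z\to K(x,t;y,s)>0$, and the measures $\rho\,dV$ at times $s$ and $t$ tend to the same Dirac measures.

The following on-diagonal bound is of a well-known type (cf. \cite{BCL97,CZ11,BY20}). We include a proof to fix the constant.

\begin{lemma}[On-diagonal bound]\label{lem.diag}
With $A=(4\pi)^{-n/2}e^{\kappa T-\nu}$, we have $H(x,t;y,s)\leq A\tau^{-n/2}$.
\end{lemma}

\begin{proof}
Take $Y=0$. Perelman's monotonicity gives $\mu(g(\lambda),\sigma)\geq\nu$ for $0<\sigma\leq T$, and so
\begin{equation}\label{eq.lsi}
\av{\log\rho}\leq\sigma\av{\abs{p+q}^2+R}-\tfrac n2\log(4\pi\sigma)-n-\nu.
\end{equation}
Let $\vartheta=(\lambda-s)/\tau$. Adding the inequalities \eqref{eq.lower} and averaging over $\lambda$, we find
\[
\log Z\leq\frac1\tau\int_s^t\av{\log\rho}\,d\lambda-\int_s^t\av{\vartheta\abs p^2+(1-\vartheta)(\abs q^2+R)}\,d\lambda.
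\]
Use \eqref{eq.lsi} with $\sigma=\tau\vartheta(1-\vartheta)$. Since $\vartheta(1-\vartheta)\abs{p+q}^2\leq\vartheta\abs p^2+(1-\vartheta)\abs q^2$ and $\int_0^1\log(\vartheta(1-\vartheta))\,d\vartheta=-2$, we get
\[
\log Z\leq-\tfrac n2\log(4\pi\tau)-\nu-\int_s^t(1-\vartheta)^2\av R\,d\lambda\leq\log(A\tau^{-n/2}).\qedhere
\]
\end{proof}

\subsection{The Action Estimate}\label{subsec.action}

\begin{prop}[Action estimate for the weighted kernel]\label{prop.action}
For all $\delta_1,\delta_2\in(0,\tau]$, we have $K(x,t;y,s)\leq e^nA(\delta_1\delta_2)^{-n/4}e^{-\cA(x,y)}$, where
\[
\cA(x,y):=\inf_\gamma\int_s^t\big(\tfrac14\theta_1\theta_2\abs{\dot\gamma}^2+\tfrac12\theta_2R+Y\cdot\dot\gamma\big)\,d\lambda.
\]
\end{prop}

\begin{proof}
Let $\bar u$ solve the unweighted heat equation with $\bar u(s)=u(s)$, and let $\bar v$ solve $-\dl\bar v=\Lap\bar v-R\bar v$ with $\bar v(t)=v(t)$. Lemma \ref{lem.diag} gives $\bar u\leq A(\lambda-s)^{-n/2}$ and $\bar v\leq A(t-\lambda)^{-n/2}$. By \eqref{eq.chi},
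\begin{align*}
\tfrac d{d\lambda}\av{\log\bar u}&=\av{\abs{\nabla\log\bar u}^2-2p\cdot\nabla\log\bar u}\geq-\av{\abs p^2},\\
\tfrac d{d\lambda}\av{\log\bar v}&=\av{R-\abs{\nabla\log\bar v}^2+2q\cdot\nabla\log\bar v}\leq\av{\abs q^2+R}.
\end{align*}
Comparison with \eqref{eq.ent} shows that
\[
\av{\log u}_\lambda\leq\av{\log\bar u}_\lambda-\int_s^\lambda\av{Y\cdot w},\qquad
\av{\log v}_\lambda\leq\av{\log\bar v}_\lambda-\int_\lambda^t\av{Y\cdot w}.
\]
Together with \eqref{eq.lower}, this gives for all $\lambda\in(s,t)$
\begin{align*}
\log Z+\int_s^t\av{Y\cdot w}+\int_\lambda^t\av{\abs p^2}&\leq\log A-\tfrac n2\log(\lambda-s),\\
\log Z+\int_s^t\av{Y\cdot w}+\int_s^\lambda\av{\abs q^2+R}&\leq\log A-\tfrac n2\log(t-\lambda).
\end{align*}
Integrate these inequalities against the probability measures $d\theta_1$ and $-d\theta_2$, respectively, and take the mean of the results. We have $\int\log(\lambda-s)\,d\theta_1=\log\delta_1-2$, and likewise for $\theta_2$. Moreover $\frac12(\theta_1\abs p^2+\theta_2\abs q^2)\geq\frac14\theta_1\theta_2\abs w^2$. Hence
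\begin{equation}\label{eq.master}
\log Z\leq\log\frac{e^nA}{(\delta_1\delta_2)^{n/4}}-\int_s^t\av{\tfrac14\theta_1\theta_2\abs w^2+\tfrac12\theta_2R+Y\cdot w}\,d\lambda.
\end{equation}
Let $\gamma_z$ be the integral curve of $w$ with $\gamma_z(s)=z$. By \eqref{eq.cont}, the flow of $w$ transports $\rho\,dV$. The integral in \eqref{eq.master} is thus the mean action of the curves $\gamma_z$, which is at least $\int_M\cA(\gamma_z(t),z)\rho(z,s)\,dV_{g(s)}(z)$.

The function $\cA$ is continuous. Indeed, $1/(\theta_1\theta_2)$ is integrable, so almost minimising curves have uniformly bounded length and weighted energy, and their endpoints can be moved by an isotopy $C^1$-close to the identity at small cost. Letting $u(s)$ and $v(t)$ tend to the Dirac measures at $y$ and $x$ finishes the proof.
\end{proof}

\subsection{Gaining Half a Power}\label{subsec.half}

\begin{prop}[Gaussian bound for a monotone weight]\label{prop.half}
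Let $\psi$ be Lipschitz on $M\times[s,t]$ with $\abs{\nabla\psi}\leq1$ and $\dl\psi\leq0$ almost everywhere. Then \eqref{eq.gauss} holds with $D=(\psi(x,t)-\psi(y,s))_+$ and $C=C_nAe^{\kappa\tau}$.
\end{prop}

\begin{proof}
Mollification gives smooth $\psi_\eps\to\psi$ with $\abs{\nabla\psi_\eps}\leq1+\eps$ and $\dl\psi_\eps\leq\eps$. Passing to $(\psi_\eps-\eps\lambda)/(1+\eps)$, we may assume that $\psi$ is smooth. By Lemma \ref{lem.diag}, we may also assume $D>4\sqrt\tau$. Set
\[
\beta:=\frac D{2\tau},\qquad\delta:=\beta^{-2}<\frac\tau4,\qquad\lambda_0:=s+\delta,\qquad\lambda_1:=t-\delta.
\]

\emph{Step 1: The two ends.} Define functions on $M$ by
\begin{align*}
u_0&:=H(\cdot,\lambda_0;y,s),&a_0&:=2\beta\big(\psi(\cdot,\lambda_0)-\psi(y,s)\big),\\
u_1&:=H(x,t;\cdot,\lambda_1),&a_1&:=2\beta\big(\psi(x,t)-\psi(\cdot,\lambda_1)\big).
\end{align*}
A curve from $(y,s)$ to $(z,\lambda_0)$ has $\int\abs{\dot\gamma}\geq\frac12\sqrt\delta\,a_0(z)$, and similarly at the other end. Apply Proposition \ref{prop.action} on $[s,\lambda_0]$ and on $[\lambda_1,t]$, with $Y=0$ and $\delta_1=\delta_2=\delta/2$. Since $\int(\theta_1\theta_2)^{-1}=2\delta$, the Cauchy--Schwarz inequality gives
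\[
U_i:=\frac{u_i}N\leq e^{-(a_i)_+^2/32},\qquad N:=e^n2^{n/2}Ae^{\kappa\delta/2}\beta^n.
\]
We also have $\int_Mu_i\,dV_{g(\lambda_i)}\leq e^{\kappa\delta}$. As $a-a_+^2/64\leq16$, it follows that
\begin{equation}\label{eq.ends}
\int_MU_i^{3/2}e^{a_i}\,dV_{g(\lambda_i)}\leq e^{16+\kappa\delta}N^{-1},\qquad i=0,1.
\end{equation}

\emph{Step 2: Two martingales.} We consider two finite measures on continuous paths $X:[\lambda_0,\lambda_1]\to M$. Under $\PP_0$, the path is the diffusion with generator $\Lap_{g(\lambda)}$ run forwards from the measure $dV_{g(\lambda_0)}$. Under $\PP_1$, it is the diffusion with the same generator run backwards from $dV_{g(\lambda_1)}$. Then
\begin{equation}\label{eq.FK}
\PP_1=\exp\Big(-\int_{\lambda_0}^{\lambda_1}R(X_\lambda,\lambda)\,d\lambda\Big)\PP_0\leq e^{\kappa(\tau-2\delta)}\PP_0.
\end{equation}
Indeed, by the Feynman--Kac formula for the conjugate heat equation, both sides of the equality have the finite-dimensional distributions $\prod_jH(z_{j+1},t_{j+1};z_j,t_j)\prod_jdV_{g(t_j)}(z_j)$. The reproduction formula reads
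\begin{equation}\label{eq.repro}
H(x,t;y,s)=N^2\int U_0(X_{\lambda_0})\,U_1(X_{\lambda_1})\,d\PP_1.
\end{equation}
Put $\Psi:=\psi(X_{\lambda_1},\lambda_1)-\psi(X_{\lambda_0},\lambda_0)$ and
\[
\xi_0:=\Psi-\int_{\lambda_0}^{\lambda_1}(\Lap\psi+\dl\psi)(X_\lambda,\lambda)\,d\lambda,\qquad
\xi_1:=\Psi+\int_{\lambda_0}^{\lambda_1}(\Lap\psi-\dl\psi)(X_\lambda,\lambda)\,d\lambda.
\]
By It\^o's formula, under $\PP_i$ and given $X_{\lambda_i}$, the variable $\xi_i$ is the final value of a continuous martingale that starts at $0$ and has quadratic variation $2\int\abs{\nabla\psi}^2\leq2\tau$. In the sum the Laplacians cancel, so $\xi_0+\xi_1\geq2\Psi$. Thus the variables
\[
m_i:=\beta(\xi_i-D)+a_i(X_{\lambda_i})
\]
satisfy $m_0+m_1\geq0$ on every path.

\emph{Step 3: Separating the ends.} Let $\omega(m):=\min\{e^{3m/4},e^{3m/2}\}$. This function is increasing and $\int_\RR\omega(m)e^{-m}\,dm=6$. For $U_0,U_1\in[0,1]$ and $m_0+m_1\geq0$, we claim that
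\begin{equation}\label{eq.young}
U_0U_1\leq U_0^{3/2}\omega(m_0)+U_1^{3/2}\omega(m_1).
\end{equation}
By symmetry we may assume $m_0\geq0$. Young's inequality gives
\[
U_0U_1=(U_0e^{m_0/2})(U_1e^{-m_0/2})\leq U_0^{3/2}\omega(m_0)+U_1^3\,\omega(-m_0),
\]
and \eqref{eq.young} follows from $-m_0\leq m_1$.

By the Dambis--Dubins--Schwarz theorem, $\xi_i$ is bounded above by the maximum of a standard Brownian motion on $[0,2\tau]$. This maximum has density $(\pi\tau)^{-1/2}e^{-\xi^2/4\tau}$ on $(0,\infty)$. Since $\xi^2/4\tau\geq D^2/4\tau+\beta(\xi-D)$, we obtain
\begin{equation}\label{eq.mart}
\mathbb E_{\PP_i}\big[\omega(m_i)\,\big|\,X_{\lambda_i}\big]
\leq\frac{e^{-D^2/4\tau}}{\sqrt{\pi\tau}}\int_\RR\omega\big(\beta(\xi-D)+a_i\big)e^{-\beta(\xi-D)}\,d\xi
=\frac{6e^{a_i}}{\beta\sqrt{\pi\tau}}\,e^{-D^2/4\tau}.
\end{equation}
Insert \eqref{eq.young} into \eqref{eq.repro} and use \eqref{eq.FK} for the term with $i=0$. Then \eqref{eq.mart} and \eqref{eq.ends} give
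\[
H(x,t;y,s)\leq C_nAe^{\kappa\tau}\beta^{n-1}\tau^{-1/2}e^{-D^2/4\tau}.
\]
This is the claim, because $\beta^2\tau=D^2/4\tau$.
\end{proof}

\subsection{Proofs of the Upper Bounds}\label{subsec.proofs}

Theorem \ref{thm.action} is the case $Y=0$ of Proposition \ref{prop.action}.

\begin{proof}[Proof of Theorem \ref{thm.main} i) and ii)]
i) Take $\delta_1=\delta_2=\delta:=\tau/(2+\alpha^2\tau)$ in Proposition \ref{prop.action}. We have $\frac14\theta_1\theta_2\abs{\dot\gamma}^2+Y\cdot\dot\gamma\geq-\alpha^2/(\theta_1\theta_2)$ and $\int_s^t(\theta_1\theta_2)^{-1}=\tau+2\delta$. Hence $\cA\geq-\alpha^2\tau-2-\kappa\tau/2$, which gives \eqref{eq.main1}.

ii) Here $K(x,t;y,s)=e^{\alpha(\psi(y)-\psi(x))}H(x,t;y,s)$. Apply Proposition \ref{prop.half} to $\psi$ or $-\psi$, so that $D=\abs{\psi(x)-\psi(y)}$. With $\zeta:=(D-2\abs\alpha\tau)/\sqrt\tau$, we have
\[
\abs\alpha D-\frac{D^2}{4\tau}=\alpha^2\tau-\frac{\zeta^2}4,\qquad1+\frac{D^2}\tau\leq8(1+\alpha^2\tau)(1+\zeta^2).
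\]
Since $(1+\zeta^2)^{(n-1)/2}e^{-\zeta^2/4}\leq C_n$, we obtain \eqref{eq.main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
Apply Proposition \ref{prop.half} to $\psi=d_{g(t)}(\cdot,y)/\Theta$ in case i), and to
\[
\psi(z,\lambda)=\min\{d_{g(\lambda)}(z,y),d_{g(\lambda)}(x,y)\}-4\eta(\lambda-s)
\]
in case ii). If $\Rc\geq0$, distances do not increase and we can take $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.centre}]
We use Theorems 5.9 and 7.1 of \cite{B20}. They state that, on $M\times(s,t]$,
\begin{equation}\label{eq.nash}
(\dl-\Lap)\cN_s\leq0,\qquad\abs{\nabla\cN_s}\leq k:=\Big(\frac n{2(\lambda-s)}+\kappa\Big)^{1/2},\qquad H(\cdot,\lambda;y,s)\leq\frac{Ce^{-\cN_s}}{(\lambda-s)^{n/2}}.
\end{equation}
Take $Y=0$, $u=H(\cdot,\cdot;y,s)$ and $v=H(x,t;\cdot,\cdot)$, so that $Z=H(x,t;y,s)$. The identities \eqref{eq.chi} and \eqref{eq.ent} hold on $(s,t)$, and $\rho\,dV$ tends to the Dirac measures at $y$ and $x$ at the two ends. Put $J:=\av{\abs p^2}^{1/2}$. Then $\log Z=\av{\log u}_\lambda-\int_\lambda^tJ^2$, while \eqref{eq.chi} and \eqref{eq.nash} give $\frac d{d\lambda}\av{\cN_s}\leq2kJ$. Therefore
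\[
\log Z\leq C-\tfrac n2\log(\lambda-s)-\cN_s(x,t)-\int_\lambda^t(J^2-2kJ).
\]
Integrate against $d\theta_1$ with $\delta_1=\delta:=\tau/(1+d^2/\tau)$. As $\int_s^t\theta_1k^2\leq n+\frac n2\log(\tau/\delta)+\kappa\tau$, we get
\begin{equation}\label{eq.centre}
\log Z\leq C-\tfrac n2\log\tau-\cN_s(x,t)+n\log(1+d^2/\tau)-\int_s^t\theta_1(J-k)^2.
\end{equation}
Let $\chi$ solve the heat equation with $\chi(s)=d_{g(s)}(y,\cdot)$. Bochner's formula and the maximum principle give $\abs{\nabla\chi}\leq1$. By \eqref{eq.chi} and the definition of an $H_n$-centre,
\[
2\int_s^tJ\geq\chi(x,t)-\chi(y,s)\geq d-\sqrt{H_n\tau}.
\]
Since $\int_s^tk\leq C\sqrt\tau$ and $\int_s^t\theta_1^{-1}=\tau+\delta$, the Cauchy--Schwarz inequality yields
\[
\int_s^t\theta_1(J-k)^2\geq\frac{(d-C\sqrt\tau)_+^2}{4(\tau+\delta)}\geq\frac{d^2}{4\tau}-\frac14-\frac{Cd}{\sqrt\tau}.
\]
Insert this into \eqref{eq.centre} and use $\log(1+d^2/\tau)\leq2d/\sqrt\tau$.
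\end{proof}

\section{Optimality of the exponents}\label{sec.opt}

The two examples in this section prove Theorem \ref{thm.main} iii).

\subsection{The Shrinking Sphere}\label{subsec.sphere}

Let $g(\lambda)=(1-2(n-1)\lambda)g_{S^n}$ and $s=0$. Then $H(\cdot,t;\cdot,0)$ is the heat kernel of the unit sphere at time $\sigma=\int_0^t(1-2(n-1)\lambda)^{-1}d\lambda=t+O(t^2)$. For antipodal points $x,y$, it is asymptotic to $c_n\sigma^{1/2-n}e^{-\pi^2/4\sigma}$ as $\sigma\to0$, see \cite{M75}. Since $d:=d_{g(t)}(x,y)$ satisfies $d^2=\pi^2+O(t)$, we have for small $t$
\[
H(x,t;y,0)\geq c_nt^{-n/2}(1+d^2/t)^{\frac{n-1}2}e^{-d^2/4t}.
\]
Thus \eqref{eq.gauss} is optimal. Let $\alpha=d/2t$ and choose a smooth $\psi$ on $M$ with $\abs{\nabla\psi}_{g(t)}\leq1$ and $\psi(y)-\psi(x)\geq d-1/\alpha$. This weight is admissible on $[0,t]$, and the reverse of \eqref{eq.main2} follows, with $\alpha^2t\to\infty$ as $t\to0$.

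The same lower bound shows that the coefficient $\frac14$ in \eqref{eq.action} cannot be increased; take $\delta_1=\delta_2=t^2$. For the other coefficient, let $t$ tend to the extinction time $T$, and take $\delta_1=t$ and $\delta_2=T-t$. Then $H$ has a positive limit, while $\int_0^t\theta_2R\geq\frac n2\log\frac T{2\delta_2}$. With a coefficient larger than $\frac12$, the right-hand side of \eqref{eq.action} would tend to zero.

\subsection{Oscillating Weights on a Flat Torus}

Let $M=(\RR/2\pi\mathbb Z)^n$, $\alpha\geq4$, $s=0$ and $t=\tau=1/\alpha$, so that $\alpha^2\tau=\alpha$. We construct weights with $\abs{\nabla\psi}\approx1$ whose mean drift first spreads out the solution in all $n$ directions and then focuses it again. Put
\[
r(\lambda):=\frac1\alpha+\frac\alpha n\min\{\lambda,\tau-\lambda\}\leq\frac34,\qquad\Omega:=\{(z,\lambda):\abs{z_i}\leq r(\lambda)\text{ for all }i\}.
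\]
Let $h$ be a symmetric mollification of the distance to $0$ on $\RR/2\pi\mathbb Z$, with $\abs{h'}\leq1$ and $h(\xi)=\abs\xi$ for $\alpha^{-2}\leq\abs\xi\leq3$. For $i\in\{1,\dots,n\}$ and $a\in[-2,2]$, consider the weights
\[
\psi_{i,a}(z,\lambda):=-\sign(r'(\lambda))\,h(z_i-ar(\lambda)).
\]
Let $\bar L$ be the mean of the operators $\Lap+2\alpha\nabla\psi_{i,a}\cdot\nabla+\alpha\Lap\psi_{i,a}+\alpha^2\abs{\nabla\psi_{i,a}}^2$ with respect to the uniform distribution of $(i,a)$. On $\Omega$, the mean over $a$ of $h'(z_i-ar)$ is $z_i/2r$, and that of $h'(z_i-ar)^2$ is at least $1-1/\alpha$. Since $\abs{r'}=\alpha/n$, we obtain on $\Omega$
\[
\bar L=\Lap-\frac{r'}r\,z\cdot\nabla-\frac{nr'}{2r}+P,\qquad P\geq\alpha^2-\alpha.
\]
Consequently
\[
\underline u(z,\lambda):=r^{-n/2}\exp\Big((\alpha^2-\alpha)\lambda-\frac{n\pi^2}4\int_0^\lambda r^{-2}\Big)\prod_{i=1}^n\cos\frac{\pi z_i}{2r}
\]
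satisfies $\dl\underline u\leq\bar L\underline u$ in $\Omega$ and vanishes on its lateral boundary. Choose a smooth $f\geq0$ on $M$ with $f\geq\underline u(\cdot,0)$ on the initial cube and $\norm f_1\leq C_n\alpha^{-n/2}$. Let $\bar u$ solve $\dl\bar u=\bar L\bar u$ with $\bar u(0)=f$. Since $\int_0^\tau r^{-2}\leq2n$ and $\alpha\tau=1$, the maximum principle gives
\begin{equation}\label{eq.torus}
\bar u(0,\tau)\geq\underline u(0,\tau)\geq c_n\alpha^ne^{\alpha^2\tau}\norm f_1.
\end{equation}

It remains to approximate $\bar L$ by admissible operators. Divide $[0,\tau]$ into $2nj$ equal intervals. On the $k$-th interval use $\psi_{i,a}$, where $i\equiv k\bmod n$ and $a$ runs linearly in time through $[-2,2]$. Multiply by a smooth function of time with values in $[0,1]$ that vanishes near the division points and equals $1$ outside a set of measure $1/j$. This gives smooth weights $\psi_j$ with $\abs{\nabla\psi_j}\leq1$.

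For fixed $\alpha$, the lower order coefficients of the corresponding operators are uniformly bounded and converge weakly-$*$ to those of $\bar L$. The solutions $u_j$ with initial value $f$ are bounded in $W^{2,1}_p$ for all $p<\infty$. Thus $u_j$ and $\nabla u_j$ converge uniformly along a subsequence, and the limit is $\bar u$. By \eqref{eq.torus}, for large $j$ there is a point $y$ with
\[
K_j(0,\tau;y,0)\geq c_n\alpha^ne^{\alpha^2\tau}=c_n\tau^{-n/2}(\alpha^2\tau)^{n/2}e^{\alpha^2\tau}.
\]
Letting $\alpha\to\infty$ completes the proof of Theorem \ref{thm.main}. \qed

\section{Comparison with the reduced distance}\label{sec.ell}

\subsection{The Upper Bound in Dimension Three}

We remove the weight $\theta_1$ at the cost of a power of the curvature at $(y,s)$. This loss is then absorbed by the decay of $H$ at points of large curvature. Decay of this kind was first proved by Lai \cite{Lai21}, for singular Ricci flows; we need a scale-invariant form.

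\begin{proof}[Proof of Theorem \ref{thm.ell} i)]
All constants may depend on $g(0)$ and $T$. Put $\Lambda:=\kappa+1$ and $Q:=R+\Lambda\geq1$. On $M\times[0,T)$ we have
\begin{equation}\label{eq.canonical}
\abs\Rm\leq CQ,\qquad\abs{\nabla Q}\leq CQ^{3/2},\qquad\abs{\dl Q}+\abs{\Lap Q}\leq CQ^2.
\end{equation}
The first bound is the Hamilton--Ivey estimate. The others follow from Perelman's canonical neighbourhood theorem \cite[Theorem 12.1]{P02} where $R$ is large, and then from Shi's local estimates elsewhere; see \cite{KL08}. Write $G:=1+\tau Q(y,s)$.

\emph{Step 1: Decay at large curvature.} For $\lambda\in[s,s+\tau/2]$, let $\sigma:=s+\tau/2-\lambda$ and $W:=e^{\Lambda\sigma}(1+\sigma Q)^{-\eps}$. By \eqref{eq.canonical},
\[
\frac{(-\dl-\Lap+R)W}W=Q-\eps\,\frac{Q-\sigma\dl Q-\sigma\Lap Q}{1+\sigma Q}-\eps(1+\eps)\frac{\sigma^2\abs{\nabla Q}^2}{(1+\sigma Q)^2}\geq(1-C\eps)Q.
\]
For a fixed small $\eps>0$, the function $W$ is therefore a supersolution of the conjugate heat equation. Lemma \ref{lem.diag} at $\sigma=0$ and the maximum principle give
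\begin{equation}\label{eq.decay}
H(x,t;y,s)\leq C\tau^{-3/2}G^{-\eps}.
\end{equation}

\emph{Step 2: Removing the weight.} By \eqref{eq.canonical}, there is $c\in(0,\frac12]$ such that, with $r^2:=c\tau/G$, we have $\abs\Rc+Q\leq r^{-2}$ on $B_{g(s)}(y,r)\times[s,s+r^2]$. On this set, $e^{-2}g(s)\leq g(\lambda)\leq e^2g(s)$. Take $\delta_2=\tau$ and put
\[
\tilde\ell:=\ell+\frac{\Lambda\tau}3=\inf_\gamma\frac12\int_s^t\theta_2(\abs{\dot\gamma}^2+Q)\geq0,\qquad\delta_1:=\frac{r^2}{200(1+\tilde\ell)}.
\]
Let $\gamma$ join $(y,s)$ to $(x,t)$, and set $I:=\int_s^t(\frac14\theta_1\theta_2\abs{\dot\gamma}^2+\frac12\theta_2Q)$. We claim that $\tilde\ell\leq500I+1$, and may assume $I\leq\tilde\ell$.

On $[s,s+\delta_1]$ we have $\theta_2\geq\frac12$, so $\int_s^{s+\delta_1}\abs{\dot\gamma}\leq4\sqrt{I\delta_1}<r/e$. This part of $\gamma$ therefore stays in $B_{g(s)}(y,r)$, and its $g(s)$-length is at most $4e\sqrt{I\delta_1}$. Replace it by a minimising $g(s)$-geodesic with the same endpoints. The new piece contributes at most $8e^4I+1$ to the integral defining $\tilde\ell$, and the rest of $\gamma$ contributes at most $2I$. This proves the claim. Theorem \ref{thm.action} now yields
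\begin{equation}\label{eq.loss}
H(x,t;y,s)\leq C\tau^{-3/2}\big(G(1+\tilde\ell)\big)^{3/4}e^{-\tilde\ell/500}\leq C\tau^{-3/2}G^{3/4}e^{-\ell/1000}.
\end{equation}
A weighted geometric mean of \eqref{eq.decay} and \eqref{eq.loss} eliminates $G$.
\end{proof}

\subsection{Expanding Solitons with a Small Core}

The counterexamples are built from expanding solitons on $\RR^3\times S^2$ that are close to the Ricci-flat cone over $S^2\times S^2$, with a small copy of B\"ohm's Ricci-flat metric \cite{Bo99} at the tip. This regime was studied by Angenent--Knopf \cite{AK22}. We need solitons whose scalar curvature is positive and much larger at the tip than on average. In this subsection and the next, $c$ and $C$ are independent of $\delta$.

\begin{lemma}[Expanders with concentrated scalar curvature]\label{lem.soliton}
For every small $\delta>0$ there are a complete metric $g=dr^2+a(r)^2g_{S^2}+b(r)^2g_{S^2}$ on $\RR^3\times S^2$ and a function $F(r)$ with
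\begin{equation}\label{eq.soliton}
\nabla^2F=\Rc+\tfrac12g,\qquad R+\abs{\nabla F}^2=F,
\end{equation}
and with the following properties.
\begin{itemize}
\item[a)] $a/r$ and $b/(\delta+r)$ lie in $[c,C]$, and $\abs{a'}+\abs{b'}+r\abs{a''}+r\abs{b''}\leq C$ for $r\geq1$.
\item[b)] $m:=F(0)$ lies in $[c\delta^2,C\delta^2]$, and $\frac14r^2\leq F-m\leq\frac32r^2$.
\item[c)] $0<R\leq C\delta^{5/2}r^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: The equations.} For each $m\in(0,\delta]$ there is a smooth solution of \eqref{eq.soliton} near $r=0$ with $a(0)=0$, $a'(0)=1$, $b(0)=\delta$, $b'(0)=F'(0)=0$ and $F(0)=R(0)=m$. This is the local existence theorem of \cite{Bu11}, with the free parameter $F''(0)=(m+\frac52)/3$; see also \cite[Section 1]{NW23}. The solution satisfies
\begin{equation}\label{eq.ode}
\begin{gathered}
(e^Fb^2aa')'=e^Fb^2(1+\tfrac12a^2),\qquad(e^Fa^2bb')'=e^Fa^2(1+\tfrac12b^2),\\
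(e^Fa^2b^2F')'=e^Fa^2b^2(F+\tfrac52).
\end{gathered}
\end{equation}
Rescale lengths by $\delta^{-1}$ and integrate twice from $0$. This gives a fixed point problem for $(a/r,b,F)$ with parameters $\delta^2$ and $m$, to which the contraction principle applies near $r=0$. The rescaled solutions thus depend continuously on $(\delta,m)$, including at $(0,0)$. There we obtain B\"ohm's complete Ricci-flat metric, for which $a/r$, $b/r$, $a'$ and $b'$ tend to $3^{-1/2}$ at infinity \cite{Bo99}.

Put $\varrho:=\sqrt{ab}$, $\phi:=\log(a/b)$ and $N:=\Rc(\partial_r,\partial_r)$. The warped product formulas and the soliton identity $\nabla R=-2\Rc(\nabla F)$ give
\begin{gather}
(\varrho^4e^F\phi')'=-2\varrho^2e^F\sinh\phi,\qquad4\varrho''=-\varrho(N+\phi'^2),\label{eq.ode1}\\
F''=\tfrac12+N,\qquad R'=-2NF',\qquad R=N+4F'\varrho'/\varrho-2.\label{eq.ode2}
\end{gather}
Differentiating the last equation, we find
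\begin{equation}\label{eq.ode3}
N'=(R-5N)\varrho'/\varrho-F'N+F'\phi'^2.
\end{equation}
The energy $E:=\frac12(\varrho\phi')^2+2(\cosh\phi-1)$ satisfies
\begin{equation}\label{eq.energy}
E'=-(3\varrho'+\varrho F')\,\varrho\phi'^2.
\end{equation}

Let $[0,r_*)$ be the maximal interval on which the solution exists and $R>0$. On $(0,r_*)$ we have $\varrho'>0$ and $F'>0$ by \eqref{eq.ode}. By \eqref{eq.ode3}, $\varrho^5e^FN$ is increasing, so $N>0$. Hence $R\leq m$ and $\Lap F=R+\frac52\leq3$. We conclude that
\begin{equation}\label{eq.basic}
0<N\leq3,\qquad\tfrac r2\leq F'\leq3r,\qquad\int_0^{r_*}2NF'\,dr\leq m.
\end{equation}

\emph{Step 2: Convergence to the cone.} Fix a small absolute constant $\eps>0$. By Step 1, there is $L\geq2$ such that, for small $\delta$, the solution exists on $[0,L\delta]$ and the quantities $\abs{\varrho/r-3^{-1/2}}$, $\abs{\varrho'-3^{-1/2}}$ and $E$ are less than $\eps$ at $r=L\delta$. On $[L\delta,r_*)$ both $E$ and $\varrho'$ decrease, so $\varrho\leq r\leq2F'$. As long as $\varrho'\geq\frac13$, equations \eqref{eq.ode1}, \eqref{eq.energy} and \eqref{eq.basic} give
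\[
\varrho'(L\delta)-\varrho'(r)=\frac14\int_{L\delta}^r\varrho(N+\phi'^2)\leq\frac{m+\eps}4.
\]
Thus $\abs{\varrho'-3^{-1/2}}\leq2\eps$ and $E\leq\eps$ on all of $[L\delta,r_*)$. In particular, if $r_*<\infty$, then the solution extends past $r_*$, with $R(r_*)=0$ and $R'(r_*)<0$.

Let $r_1:=\sqrt{\eps/3}$, and denote $\varrho\frac d{dr}$ by a dot. For $L\delta\leq r\leq\min\{r_1,r_*\}$, the first equation in \eqref{eq.ode1} takes the form
\[
\ddot\phi+(\sqrt3+O(\eps))\dot\phi+(2+O(\eps))\phi=0,\qquad\text{while}\quad\dot\varrho/\varrho=3^{-1/2}+O(\eps).
\]
The unperturbed equation has characteristic roots $(-\sqrt3\pm i\sqrt5)/2$, corresponding to the decay rate $\varrho^{-3/2}$. For small $\eps$, Gronwall's inequality therefore gives $\abs\phi+\abs{\varrho\phi'}\leq C(\delta/r)^{5/4}$ on this interval. For $r\geq r_1$, the monotonicity of $E$ gives $\abs\phi\leq C\delta^{5/4}$. Integrating \eqref{eq.ode1} and using $\int_{r_1}^r\varrho^2e^F\leq2re^{F(r)}$, we get $\abs{\phi'}\leq C\delta^{5/4}r^{-3}$ there. Altogether,
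\begin{equation}\label{eq.phi}
(\varrho\phi')^2\leq C(\delta/r)^{5/2}\qquad\text{on }[L\delta,r_*).
\end{equation}

\emph{Step 3: Estimates when $r_*<\infty$.} From \eqref{eq.ode2} and \eqref{eq.ode3},
\[
\big(\varrho^2(R-2N)\big)'=6\varrho\varrho'N-2\varrho^2F'\phi'^2.
\]
Since $R-2N<0$ at $r_*$, integration from $r$ to $r_*$ and \eqref{eq.phi} give $R-2N\leq C(\delta/r)^{5/2}$ on $[L\delta,r_*)$. Hence
\[
(\varrho^3N)'=\varrho^2\varrho'(R-2N)+\varrho^3F'(\phi'^2-N)\leq C\delta^{5/2}r^{-1/2}.
\]
Integrate this from $L\delta$, where $N\leq3$, and then use $R(r)=\int_r^{r_*}2NF'$. We obtain
\begin{equation}\label{eq.NR}
N\leq C(\delta/r)^{5/2},\qquad R\leq C\delta^{5/2}r^{-1/2}\qquad\text{on }[L\delta,r_*).
\end{equation}
Using \eqref{eq.basic} for $r\leq L\delta$, we also get $m=\int_0^{r_*}2NF'\leq C\delta^2$.

\emph{Step 4: The choice of $m$.} Suppose $r_*\geq2\delta$. For $r\in[\delta,2\delta]$, equation \eqref{eq.ode3} and the convergence to B\"ohm's metric give
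\[
\varrho^5e^FN\geq\int_0^\delta\varrho^5e^FF'\phi'^2\geq c\delta^5.
\]
So $N\geq c$ on $[\delta,2\delta]$, and $m\geq c\delta^2$ by \eqref{eq.basic}.

The set of $m\in(0,\delta]$ with $r_*<\infty$ is therefore nonempty. It is open, because $R'(r_*)<0$, and by Step 3 it is contained in $(0,C\delta^2]$. Choose $m$ to be its supremum. Then $r_*=\infty$ and $c\delta^2\leq m\leq C\delta^2$, and \eqref{eq.NR} holds on $[L\delta,\infty)$ by continuous dependence on $m$. Together with \eqref{eq.basic} and $R\leq m$, this proves b) and c). Property a) follows from Steps 1 and 2, since \eqref{eq.ode1} and \eqref{eq.NR} give $\abs{\phi''}\leq Cr^{-2}$ and $\abs{\varrho''}\leq Cr^{-3/2}$ for $r\geq1$.
\end{proof}

\subsection{Failure in Dimensions Five and Higher}

\begin{proof}[Proof of Theorem \ref{thm.ell} ii)]
\emph{Step 1: The soliton flow.} Take $g$ and $F$ from Lemma \ref{lem.soliton}. Let $\varphi_\lambda$ be generated by $-\nabla F/\lambda$, with $\varphi_1=\mathrm{id}$. Then $g(\lambda):=\lambda\varphi_\lambda^*g$ is a Ricci flow with bounded curvature on compact subintervals of $(0,\infty)$, and $F_\lambda:=F\circ\varphi_\lambda\geq m$ satisfies
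\begin{equation}\label{eq.flowF}
\dl F_\lambda=-\abs{\nabla F_\lambda}^2,\qquad R+\abs{\nabla F_\lambda}^2=\frac{F_\lambda}\lambda,\qquad\Lap F_\lambda=R+\frac5{2\lambda}.
\end{equation}
The probability densities $\pi_\lambda:=\lambda^{-5/2}e^{-F_\lambda}/\int e^{-F}dV_g$ thus solve $\dl\pi=\Lap\pi+R\pi$. This is the Fokker--Planck equation of the forward diffusion $X$ with generator $\Lap_{g(\lambda)}$. By Lemma \ref{lem.soliton},
\[
0<\bar R:=\int R\,\pi_1\,dV_g\leq C\delta^{5/2}.
\]
Set $s:=e^{-1/\bar R}$ and start $X$ at time $s$ with density $\pi_s$. Then
\[
\mathbb E\int_s^1R(X_\lambda,\lambda)\,d\lambda=\bar R\log(1/s)=1.
\]
By a) and b), there is $C_1$ independent of $\delta$ such that $F_\lambda(X_\lambda)>C_1$ has probability at most $\frac16$ for each $\lambda$. So, with probability at least $\frac12$, we have $\int_s^1R\leq6$, $F_s(X_s)\leq C_1$ and $F(X_1)\leq C_1$. The Feynman--Kac formula gives
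\[
\int_{\{F_s\leq C_1\}}\int_{\{F\leq C_1\}}H(x,1;y,s)\,dV_g(x)\,\pi_s(y)\,dV_{g(s)}(y)\geq\tfrac12e^{-6}.
\]
The set $\{F\leq C_1\}$ has volume at most $C$. Hence there are points $x,y$ with
\begin{equation}\label{eq.Hlarge}
F_s(y)\leq C_1,\qquad H(x,1;y,s)\geq c.
\end{equation}
On the other hand, \eqref{eq.flowF} shows that every curve satisfies
\[
\abs{\dot\gamma}^2+R\geq2\nabla F_\lambda\cdot\dot\gamma-\abs{\nabla F_\lambda}^2+R=2\tfrac d{d\lambda}F_\lambda(\gamma)+\frac{F_\lambda(\gamma)}\lambda.
\]
Since $R>0$, it suffices to integrate over $[s,\frac12]$ to obtain
\begin{equation}\label{eq.elllarge}
\ell_{x,1}(y,s)\geq\frac13\Big(m\log\frac1{2s}-2C_1\Big)\geq c\,\delta^{-1/2}-C.
\end{equation}

\emph{Step 2: Closing up.} Fix $\delta$, and with it $s$. For large $r_0$, use a cutoff function of $r/r_0$ to interpolate $a$ and $b$ to the constant $r_0$ on $[r_0,2r_0]$. Double the result along $r=3r_0$ and multiply it by $s$. This gives metrics on $S^3\times S^2$. By a), their curvature is at most $C/(sr_0^2)$ where $r\geq r_0$, so $R\geq-1$ for large $r_0$.

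Also by a), each half is uniformly bi-Lipschitz to a region in a rescaling of the fixed metric $dr^2+r^2g_{S^2}+(1+r)^2g_{S^2}$. This metric is asymptotically conical and satisfies the Euclidean Sobolev inequality. For large $r_0$, a partition of unity therefore gives $\norm f_{10/3}^2\leq C(\norm{\nabla f}_2^2+\norm f_2^2)$, with $C$ independent of $\delta$. Jensen's inequality and $R\geq-1$ then give $\mu(\cdot,\sigma)\geq-C$ for $\sigma\leq2$, as in \cite[Section 3]{BY20}.

Run the Ricci flow from these metrics, starting at time $s$. Their curvature derivatives are bounded independently of $r_0$, by Shi's local estimates on the soliton. Every pointed limit as $r_0\to\infty$ is isometric to $g(s)$ or to flat $\RR^5$. For large $r_0$, the flows exist on $[s,2]$ with $\abs\Rm$ less than twice its supremum for the soliton on this interval. Otherwise, we could apply Hamilton's compactness theorem at points where this value is first reached, and contradict the uniqueness of complete flows with bounded curvature \cite{CZ06}.

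By the same two theorems, the flows based at the tip converge smoothly to $g(\lambda)$. Comparison with Dirichlet heat kernels of compact domains shows that the heat kernel bound in \eqref{eq.Hlarge} persists for large $r_0$, with $c/2$ in place of $c$. The uniform curvature bound confines the curves minimising $\ell$ to a fixed compact set, so \eqref{eq.elllarge} persists as well.

Shifting time by $s$ and letting $\delta\to0$ proves the result for $n=5$. For $n>5$, take products with a fixed flat torus.
\end{proof}

\section{Other geometric flows}\label{sec.other}

\begin{proof}[Proof of Theorem \ref{thm.general}]
Along $\partial_tg=-2\Sc$ we have $\partial_tdV=-S\,dV$. The identities \eqref{eq.logs}--\eqref{eq.lower} and \eqref{eq.FK} use the flow only through the evolution of the volume element, so they hold with $S$ in place of $R$. Beyond them, Propositions \ref{prop.action} and \ref{prop.half} use only $S\geq-\kappa$ and the conclusion of Lemma \ref{lem.diag}. The asserted estimates follow from these propositions as in Subsection \ref{subsec.proofs}.

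Now assume $\mathcal D(\Sc,X)\geq0$ for all $X$. The choice $X=0$ and the maximum principle show that $\min_MS$ does not decrease. Moreover, the $\mathcal W$-entropy defined with $S$ in place of $R$ is monotone, see \cite[Section 3]{BY20}. Hence \eqref{eq.lsi} holds with $S$ in place of $R$, where $\nu$ is defined by this entropy. The proof of Lemma \ref{lem.diag} then gives the on-diagonal bound.
\end{proof}

\end{document}
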